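\documentclass[aps,prl,twocolumn,floats,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Persistent phase locking of arbitrarily many independent Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent condensates that are suddenly tunnel-coupled acquire a fringe visibility that has been estimated as $1/3$. We prove that such locking extends to arbitrarily many large condensates, and survives averaging over infinite time, without assuming integrability or thermalization. On every regular lattice, typical Fock preparations acquire a visibility bounded below independently of the lattice size. For $M$ collectively coupled condensates there is a sharp threshold. On one side the condensate fraction is $O(1/M)$. On the other it is bounded below independently of $M$, provided the coupling profile tapers to zero. For two condensates we determine the visibility exactly. Its universal value lies between $0.373$ and $0.376$.
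\end{abstract}

\maketitle

Independent Bose-Einstein condensates interfere with a relative phase that changes from shot to shot, so the averaged pattern has no fringes \cite{Javanainen96,Castin97}. Boukobza, Cohen, and Vardi \cite{BCV} found that tunneling and interactions together restore part of the averaged visibility. For two equally populated condensates they obtained the universal estimate $1/3$ by spreading the state uniformly inside the classical separatrix. Their numerics gave about $0.37$. The same quench has been analyzed semiclassically in Refs.~\cite{Polkovnikov02,Chuchem10,ODell12,DallaTorre13}.

These analyses of the long-time state rely on the integrability of the two-site problem. For $M$ condensates the Bose-Hubbard Hamiltonian is
\begin{equation}\label{Ham}
\hat H=\frac U2\sum_{j=1}^M(\hat n_j-n)^2-J\sum_{i,j}A_{ij}\hat a_i^\dag\hat a_j ,
\end{equation}
where $U,J>0$, the matrix $A$ is real and symmetric, and $n$ is the mean filling. We write $N=\sum_jn_j$ and $u=2nU/J$. The dimer of Ref.~\cite{BCV} has $M=2$ and $A_{12}=1/2$.

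For large $M$, the late-time coherence has been obtained from simulations or by assuming thermalization \cite{Polkovnikov02,Dziarmaga12}. With all-to-all coupling the incoherent state can be unstable \cite{Sciolla10,Snoek11}. The corresponding classical rotor model has a known linear threshold \cite{Inagaki93,Antoni95}, and mean-field instabilities on times of order $\log M$ have been proved \cite{HanKwan16}. An instability does not, however, imply lasting order. The system may return to the incoherent state after a burst of coherence, as in the BCS problem \cite{Barankov04}. Recent proofs of dynamical condensation start from a kinetic equation \cite{Luo26} or couple the atoms to a radiation field \cite{Chen26}.

Here we bound the infinite-time average of the coherence in the closed system (\ref{Ham}), uniformly in $M$. Unitarity and energy conservation place the time-averaged state below a multiple of a Gibbs weight. We show that no stationary state obeying this bound can remain incoherent when the incoherent state is unstable. The main step is to exclude repeated close returns, using the record of each burst that is kept by the most weakly coupled condensates.

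All our preparations are Fock states $|n_1,\dots,n_M\rangle$. An overbar denotes the infinite-time average of the exact quantum evolution, which is always taken first. The \emph{Josephson limit} is $u\to\infty$, $u/n^2\to0$, at fixed $M$. For arrays, the populations are drawn independently from a law $P$ that becomes Gaussian in this limit,
\begin{equation}\label{prep}
\sum_l\left|P(l)-\frac{e^{-(l-n)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\right|\to0,
\qquad \Theta\equiv\frac{U\sigma^2}{2Jn},
\end{equation}
with $\Theta>0$ fixed. Poissonian condensates at fixed $U/J$ are an example, with $\Theta=U/2J$. A statement holds for \emph{typical} preparations if the probability that it fails, after taking $\limsup$ in the Josephson limit, tends to zero as $M\to\infty$. We prove the following three results.

(i) Prepare the dimer in $|n,n\rangle$, and let $g(t)=\langle\hat a_1^\dag\hat a_2+\hat a_2^\dag\hat a_1\rangle/N$. Whenever $N\to\infty$ with $u/N^2\to0$,
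\begin{gather}
\overline{\left(g(t)-G(u)\right)^2}\to0,\label{dimer}\\
G(u)=\frac1\pi\int_0^\pi R\left(\frac{2\mathbf E(k)}{\mathbf K(k)}-1\right)d\varphi_0-\frac1u .\label{G}
\end{gather}
Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals, and
\begin{equation}\label{Rk}
R=\sqrt{1+\frac{2\cos\varphi_0}{u}+\frac1{u^2}},\quad
k^2=\frac{R-\cos\varphi_0-1/u}{2R}.
\end{equation}
The universal value satisfies $0.373<G(\infty)<0.376$.

(ii) Let $A_{ij}=1/2$ on the bonds $i\sim j$ of any graph in which every site has $z$ neighbors, and $A_{ij}=0$ otherwise. Let $g=(zN)^{-1}\sum_i\sum_{j\sim i}\langle\hat a_i^\dag\hat a_j\rangle$ be the mean visibility between neighbors. For every $\Theta>0$ there is $c(z,\Theta)>0$ such that $\bar g\ge c$ for typical preparations.

(iii) Let $A_{ij}=w_iw_j/M$, where $\sum_jw_j^2=M$ and $0\le w_j\le w_{\max}$, with $w_{\max}$ independent of $M$. Let $f=\langle\hat B^\dag\hat B\rangle/N$ be the fraction of atoms in the mode $\hat B=M^{-1/2}\sum_jw_j\hat a_j$. If $\Theta>1/2$, the mean of $\bar f$ over preparations is at most $C/M$ in the Josephson limit. If $\Theta<1/2$, typical preparations have $\bar f\ge c/\log M$. Suppose in addition that, for some fixed $b,c_1>0$ and all large $M$,
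\begin{equation}\label{taper}
\kappa_s\equiv\frac1M\sum_{w_j\le s}w_j^2\ge c_1s^b,
\qquad(\log M)^{-13}\le s\le1 .
\end{equation}
Then for $\Theta<1/2$ typical preparations have
\begin{equation}\label{main}
\bar f\ge c>0 .
\end{equation}
The constants $c$ and $C$ do not depend on $M$.

Couplings of the form (iii) arise when the condensates tunnel through one common far-detuned mode. The standing-wave profile $w_j=\sqrt2\sin[\pi(j-\frac12)/M]$ obeys (\ref{taper}) with $b=3$, and at $M=2$ it gives the dimer, up to a multiple of $N$ in $\hat H$. Condition (\ref{taper}) also holds if an arbitrarily small fixed fraction of the weights is spread evenly over $[0,1]$. For Poissonian condensates the threshold is $U=J$.

We begin by relating the quantum time average to a classical measure. Define
\[
\hbar=\frac{\sqrt u}{2n},\qquad\epsilon=\frac2{\sqrt u},\qquad\hat p_j=\hbar(\hat n_j-n),
\]
and measure time in units of $(J\sqrt u)^{-1}$. Then $\hat a_j^\dag=\sqrt{n(1+\epsilon\hat p_j)}\,e^{i\hat\theta_j}$, where $e^{i\hat\theta_j}$ raises $n_j$ by one. The propagator is $e^{-i\hat ht/\hbar}$, where $\hat h=\hat H/2Jn=\hat Q-\hat W$ has the classical counterpart
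\begin{align}
Q&=\tfrac12\sum_jp_j^2,\nonumber\\
W&=\tfrac12\sum_{i,j}A_{ij}\sqrt{(1+\epsilon p_i)(1+\epsilon p_j)}\cos(\theta_i-\theta_j).\nonumber
\end{align}
Fix $M$, and let $\hbar\to0$ while $\epsilon$ tends to a finite limit. Let $\rho_0\ge0$ be diagonal in the Fock basis, of bounded trace, and supported in a fixed bounded range of $p$. Its time average $\bar\rho$ commutes with $\hat h$.

On the occupied number sectors $\hat W$ is uniformly bounded and shifts $p$ by $O(\hbar)$. Induction with $\hat Q=\hat h+\hat W$ therefore gives $\|\hat Q^l\Psi\|\le C_l\sum_{i\le l}\|\hat h^i\Psi\|$. Hence every moment of $\hat p$ in $\bar\rho$ is bounded uniformly in $\hbar$. The standard construction of semiclassical measures \cite{Zworski} now gives a subsequence and positive measures $\mu,\nu$ with
\[
\tr\,\rho_0\hat F\to\mu(F),\qquad\tr\,\bar\rho\hat F\to\nu(F).
\]
Here $\nu(F)=\int F\,d\nu$, and $F$ is any trigonometric polynomial in $\theta$ whose coefficients are continuous and polynomially bounded in $p$. Operator ordering does not affect the limits. Under $\mu$ the phases are uniform and independent of each other and of $p$. We need three properties of $\nu$.

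(a) The energy $h$ has the same law under $\nu$ as under $\mu$. Indeed, all its moments are conserved, and moments determine a compactly supported law. The same holds jointly for $\sum_jp_j$ and for the energies of uncoupled subsystems.

(b) The measure $\nu$ is invariant under the classical flow in the region $1+\epsilon p_j>0$, which is all of phase space in the Josephson limit. This follows because $\tr\,\bar\rho[\hat h,\hat F]/\hbar=0$ becomes $\nu(\{h,F\})=0$ for smooth $F$ compactly supported in that region.

(c) If $\rho_0\le D_0\hbar^M$ as an operator, then $\nu$ has density at most $D_0$ with respect to $d\Gamma=dp\,d\theta/(2\pi)^M$. Indeed, $\bar\rho$ obeys the same bound. For compactly supported $F$ this gives $\nu(|F|^2)\le D_0\lim\hbar^M\tr\hat F^\dag\hat F=D_0\int|F|^2d\Gamma$.

None of these properties requires the quantum state to follow classical trajectories at late times.

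For the dimer, (a) and (b) determine the relative-phase statistics and lead to (i). It suffices to treat sequences along which $u$ has a limit in $[0,\infty]$. Suppose first that the limit is nonzero. Put $p=p_1=-p_2$ and
\[
X+iY=\sqrt{1-4p^2/u}\;e^{i(\theta_1-\theta_2)} .
\]
Then $g$ corresponds to $X$, while $h=p^2-X/2$ and $\dot p=-Y/2$. Initially $p=0$, so $h=-\frac12\cos\varphi_0$ with $\varphi_0$ uniform. This law has no atoms, so we may ignore $\cos\varphi_0=\pm1$ and the one contour that may pass through the poles $4p^2=u$. On every other contour,
\[
X=\cos\varphi_0+2p^2,\qquad Y^2=(\zeta_+-2p^2)(\zeta_-+2p^2),
\]
with $\zeta_\pm=R\mp(\cos\varphi_0+1/u)>0$. The contour is thus a single periodic orbit, of the elliptic type found in Ref.~\cite{Raghavan99}. Setting $p=\sqrt{\zeta_+/2}\cos\vartheta$ gives
\begin{equation}\label{orbit}
\dot\vartheta^2=R(1-k^2\sin^2\vartheta),\qquad X=2\dot\vartheta^2-R-1/u .
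\end{equation}
The only invariant probability measure on the orbit is the period average, for which $\dot\vartheta^2$ has mean $R\,\mathbf E/\mathbf K$. Therefore $\bar g\to G(u)$. Such energy-resolved averages were used for the classical pendulum in Refs.~\cite{ODell12,Agarwal23}. The uniform filling that gives $1/3$ does not have the energy law required by (a).

To control the fluctuations, we apply (a) and (b) to two uncoupled copies of the dimer. Their energies are independent under $\nu$, and $\overline{g^2}\to\nu(XX')$. The orbital frequency $\pi\sqrt R/2\mathbf K$ is analytic for $0<\varphi_0<\pi$. It is not constant, since it lies strictly below its limit $\sqrt{1+1/u}$ at $\varphi_0=0$. The two frequencies therefore have an irrational ratio almost surely. The only invariant probability measure on such a torus is the product of the period averages. Thus $\overline{g^2}\to G^2$, which proves (\ref{dimer}). If instead $u\to0$, energy conservation places both $g(t)=2\langle\hat p^2\rangle$ and $G$ in $[0,u/2]$, and (\ref{dimer}) is immediate.

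At $u=\infty$ we have $R=1$ and $k'\equiv\sqrt{1-k^2}=\cos(\varphi_0/2)$. The arithmetic-geometric mean of $1$ and $k'$, with arithmetic means $a_j$ and half-differences $e_j$, gives \cite{DLMF}
\[
\frac{2\mathbf E}{\mathbf K}-1=k'^2-\frac{(1-k')^2}2-\frac{(1-\sqrt{k'})^4}4-\sum_{j\ge3}2^je_j^2 .
\]
The first three terms average to
\[
\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}+\frac{\Gamma(5/4)}{\sqrt\pi\,\Gamma(7/4)}-\frac1\pi-\frac58=0.3758\ldots
\]
With $x=\sqrt{k'}$ we have $a_2=(1+x)^2/4$, $e_2=(1-x)^2/4$, and $e_{j+1}\le e_j^2/2a_j\le e_j/2$. The remaining sum is therefore at most $16e_3^2\le(1-x)^8/[4(1+x)^4]$. Using $(1-x)/(1+x)\le e^{-2x}$, its average is at most
\[
\frac1\pi\int_0^1\frac{x(1-x)^8\,dx}{(1+x)^4\sqrt{1-x^4}}\le\frac1\pi\int_0^\infty\! xe^{-23x/2}dx<0.0025 .
\]
This completes the proof of (i).

For arrays the conserved quantities no longer determine $\nu$, but together with (c) they bound it. Let $\beta=1/\Theta$, and let $d\gamma=(2\pi\Theta)^{-M/2}e^{-\beta Q}d\Gamma$ be the limiting initial ensemble. Take any set $\mathcal S$ of preparations whose probability stays at least $\delta>0$ along a sequence approaching the Josephson limit. By (\ref{prep}) we may give its members exactly Gaussian weights.

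Split $\mathcal S$ into shells $l\le Q<l+1$, with $l=0,1,\dots$, and choose a subsequence along which each shell has a limit measure $\nu_l$. Distant shells carry uniformly small total weight, and $f$ and $g$ are bounded, so the limit commutes with the sum over $l$. By (c), the density of $\nu_l$ is at most $(2\pi\Theta)^{-M/2}e^{-\beta l}$.

Next restrict $\nu_l$ to the invariant set $h\le l+1+W_0$. By (a), this removes at most the fraction $\gamma(W<-W_0)$ of its weight. In case (iii) we have $W\ge0$, so we take $W_0=0$ and remove nothing. In case (ii) we take $W_0=M^{2/3}$, and Chebyshev's inequality shows that the fraction is $O(M^{-1/3})$. At each point of phase space only the shells with $l\ge h-1-W_0$ now contribute. Summing this geometric series and normalizing gives an invariant probability measure with
\begin{equation}\label{dom}
d\nu\le D\,e^{\beta(W+W_0)}\,d\gamma ,
\end{equation}
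where $D$ depends only on $\delta$ and $\Theta$. The means of $\bar g$ and $\bar f$ over $\mathcal S$ converge to $2\nu(W)/zM+O(M^{-1/3})$ and $2\nu(W)/M$, respectively.

It therefore suffices to bound $\nu(W)$ from below, for every invariant $\nu$ obeying (\ref{dom}), with a constant that does not depend on $D$. Choosing for $\mathcal S$ the preparations that fall below half of that bound then shows that their probability tends to zero. From now on $c$ and $C$ are positive constants independent of $M$ and $D$, which may change from line to line. How large $M$ must be is allowed to depend on $D$.

Result (ii) follows from (\ref{dom}) and a virial identity. On the lattice $\dot p_i=-\sum_{j\sim i}\sin(\theta_i-\theta_j)$. Define
\[
V_i=\frac d{dt}(p_i\dot p_i)=\dot p_i^2-p_i\sum_{j\sim i}(p_i-p_j)\cos(\theta_i-\theta_j),
\]
and $V=\sum_iV_i$. Invariance gives $\nu(V)=0$, whereas $\gamma(V_i)=z/2$. Under $\gamma$ the $V_i$ have a common law, which depends only on $z$ and $\Theta$ and has exponential moments near zero.

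Color the sites with $z'=z^2+1$ colors, so that sites within distance two have different colors. The $V_i$ of any one color are independent under $\gamma$. For small fixed $x>0$, H\"older's inequality gives
\[
\gamma(e^{-xV})\le\gamma(e^{-xz'V_1})^{M/z'}\le e^{-cM}.
\]
Jensen's inequality and (\ref{dom}) then give
\[
e^{-\beta\nu(W)}\le\nu(e^{-\beta W-xV})\le De^{\beta W_0-cM}.
\]
Hence $\beta\nu(W)\ge cM-o(M)$, which proves (ii).

We turn to (iii). Write $[F]=M^{-1}\sum_jF(\theta_j,p_j,w_j)$ and $m=[we^{i\theta}]$. Then $|m|\le1$, $W=M|m|^2/2$, and
\begin{equation}\label{eom}
\dot\theta_j=p_j,\qquad\dot p_j=w_j\,\mathrm{Im}(me^{-i\theta_j}).
\end{equation}
For equal weights this is the rotor model of Refs.~\cite{Inagaki93,Antoni95}. We must estimate $\nu(|m|^2)$.

A Hubbard-Stratonovich transformation and the Bessel bound $I_0(x)\le e^{x^2/4}$ give
\[
\gamma(e^{\beta'M|m|^2/2})\le(1-\beta'/2)^{-1},\qquad0<\beta'<2 .
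\]
If $\Theta>1/2$, choose $\beta<\beta'<2$ and let $\mathcal S$ contain all preparations. Equation (\ref{dom}) then yields $\nu(|m|^2)\le C/M$, as claimed.

Now let $\Theta<1/2$. There is a unique $\lambda>0$ for which
\begin{equation}\label{disp}
\gamma(q)=2\Theta,\qquad q(p)=\frac{p^2}{\lambda^2+p^2}.
\end{equation}
Integration by parts turns this into the dispersion relation $\gamma\big((\pm\lambda-ip)^{-2}\big)=2$. Introduce the unstable and stable amplitudes $v_\pm$, and split $m=v+y$, by setting
\[
v_\pm=\left[\frac{we^{i\theta}}{\pm\lambda-ip}\right],\quad
v=\frac\lambda2(v_+-v_-),\quad y=[wqe^{i\theta}] .
\]
We measure the distance from incoherence by $d=\sup_F|[F]-\gamma([F])|$, where $F$ runs over
\begin{equation}\label{tests}
\frac{w^2e^{il\theta}}{(\pm\lambda-ip)^2},\qquad
\mathbf 1_{w\le s}\,w^{l'}e^{i(l\theta+\xi p)},
\end{equation}
with $l\in\{0,1,2\}$, $l'\in\{1,2\}$, $s\ge0$, and $|\xi|\le M$. From (\ref{eom}),
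\begin{align*}
\dot v_\pm\mp\lambda v_\pm={}&\frac m2\left(\left[\frac{w^2}{(\pm\lambda-ip)^2}\right]-2\right)\\
&-\frac{m^*}2\left[\frac{w^2e^{2i\theta}}{(\pm\lambda-ip)^2}\right],
\end{align*}
and therefore
\begin{equation}\label{hyp}
|\dot v_\pm\mp\lambda v_\pm|\le|m|\,d .
\end{equation}

The first step is to show that, near the incoherent state, $v$ controls both $m$ and $d$, up to the noise level $\eta=M^{-1/3}$. We use Bernstein's inequality \cite{BLM}. It states that a sum of independent centered real variables, each bounded by $x_0$ and with total variance $\Sigma$, exceeds $x$ with probability at most $\exp[-x^2/(2\Sigma+2x_0x/3)]$.

Because $0\le q<1$, Eq.~(\ref{disp}) gives $\gamma(q^2)=2\alpha^4\Theta$ with $0<\alpha<1$. Each real projection of $My$ thus has variance $M\alpha^4\Theta$ under $\gamma$. Applying Bernstein's inequality in a fine but fixed set of directions, we find $r_0>0$ such that
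\begin{equation}\label{ytail}
\gamma(|y|>x)\le Ce^{-\beta Mx^2/2\alpha^3},\qquad0\le x\le r_0 .
\end{equation}
On a set $Q\le C_0M$, restricting $\xi$ in (\ref{tests}) to multiples of $1/M$ changes $d$ by $O(1/M)$. This leaves $O(M^3)$ distinct, uniformly bounded averages, so
\begin{equation}\label{dtail}
\gamma(d>x,\ Q\le C_0M)\le CM^3e^{-cMx^2},\qquad x\ge\eta .
\end{equation}

To transfer these bounds to $\nu$, divide the range of $|m|$ into slices $[x,x+1/M]$. On each slice (\ref{dom}) reads $d\nu\le CDe^{\beta Mx^2/2}d\gamma$. This exponential is canceled by (\ref{ytail}) at $\alpha x+\eta$, and by (\ref{dtail}) at $C_1x+\eta$ with $C_1$ large. Both of the events
\begin{gather*}
\{|m|\le r_0,\ |y|>\alpha|m|+\eta\},\\
\{Q\le C_0M,\ d>C_1|m|+\eta\}
\end{gather*}
therefore have $\nu$-probability at most $CDM^4e^{-cM\eta^2}$.

For large fixed $C_0$, Eq.~(\ref{dom}) also gives $\nu(Q>(C_0-1)M)\to0$. Outside that event, energy conservation keeps $Q\le C_0M$ at all times. Then $|\dot m|,|\dot y|\le C$, and $d$ changes at a rate of at most $CM$. We now use the invariance of $\nu$ and a union bound over times spaced by $M^{-2}$. With $\nu$-probability tending to one, the following hold for all $0\le t\le M$:
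\begin{equation}\label{regular}
\begin{gathered}
|\dot m|\le C,\qquad d\le C_1|m|+2\eta,\\
(1-\alpha)|m|\le|v|+2\eta\quad\text{if }|m|\le r_0/2 .
\end{gathered}
\end{equation}
We consider only such trajectories below.

The second step describes the motion while the coherence is small. Fix $0<r\le r_0/2$, and call the connected components of $\{t\in[0,M]:|m(t)|<r\}$ \emph{quiet intervals}. In a quiet interval $I$, let $\Delta(t)$ be the distance from $t$ to the nearer end. Integrate (\ref{hyp}) backward from the right end for $v_+$, and forward from the left end for $v_-$. Since $|v_\pm|\le1/\lambda$,
\begin{equation}\label{duhamel}
|v(t)|\le e^{-\lambda\Delta(t)}+\frac\lambda2\int_Ie^{-\lambda|t-t'|}|m(t')|\,d(t')\,dt' .
\end{equation}
Integration against $e^{-\lambda|t-t'|}$ increases the functions $1$ and $e^{-\lambda\Delta/2}$ by at most a factor $4/\lambda$. Also $d\le Cr$ on $I$. By (\ref{regular}) and (\ref{duhamel}), the finite number $S=\sup_I|m|/(e^{-\lambda\Delta/2}+\eta)$ obeys $S\le C+CrS$, with $C$ independent of $r$. We fix $r$ so that $Cr\le1/2$, and insert the resulting bound into (\ref{duhamel}) once more. This gives
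\begin{align}
|m|+d&\le C(e^{-\lambda\Delta/2}+\eta),\label{decay}\\
|v|&\le C(e^{-\lambda\Delta/2}+\eta^2).\label{vdecay}
\end{align}

A quiet interval longer than $L_*=(8/\lambda)\log M$ therefore spends at least half of its length in the set
\[
\mathcal B=\{|m|\le C\eta,\ |v|\le C\eta^2\}.
\]
This set is improbable, because $\eta^2\ll M^{-1/2}$. The central limit theorem for $\sqrt M\,\mathrm{Re}\,v$ gives $\gamma(\mathcal B)\to0$. On $\mathcal B$ we have $|y|\le r_0$ and $M|m|^2\le M|y|^2+C$, since $M\eta^3=1$. By (\ref{dom}) and H\"older's inequality,
\[
\nu(\mathcal B)\le CD\,\gamma\big(\mathbf 1_{|y|\le r_0}e^{\beta M|y|^2/2\alpha}\big)^{\alpha}\,\gamma(\mathcal B)^{1-\alpha}\to0,
\]
where the first expectation is bounded by virtue of (\ref{ytail}). Invariance and Markov's inequality now show that, with probability tending to one, quiet intervals longer than $L_*$ occupy a total time of at most $M/4$.

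Every remaining time lies within $L_*$ of an instant at which $|m|\ge r$. There are thus at least $cM/L_*$ such instants with mutual distances of at least one. Since $|\dot m|\le C$, each contributes at least $c$ to $\int_0^M|m|^2dt$. Averaging over $\nu$ proves $\nu(|m|^2)\ge c/\log M$.

The third step removes the logarithm. Assume (\ref{taper}). We claim that there is $L_0$, independent of $M$ and $D$, with the following property: \emph{for $L_0\le L\le L_*$, the midpoints of two distinct quiet intervals of length at least $L$ are more than $L^2$ apart.}

Suppose instead that the midpoints satisfy $0<t_2-t_1\le T\equiv L^2$. By (\ref{decay}) and $\eta=e^{-\lambda L_*/24}$, at both of these times
\[
|m|+d\le\delta_L\equiv Ce^{-\lambda L/24}.
\]
Take $s=T^{-6}$, which lies in the range of (\ref{taper}) for large $M$. Write $[F]_s=[\mathbf 1_{w\le s}F]/\kappa_s$, so that $[w^2]_s=1$. For fixed $\tau\in[t_1-T,t_2+T]$, consider
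\[
Z(t)=[we^{i\theta+i(\tau-t)p}]_s .
\]
The free motion drops out of its derivative, leaving
\begin{align}
\dot Z=\frac{\tau-t}2\Big(&m\,[w^2e^{i(\tau-t)p}]_s\nonumber\\
&-m^*[w^2e^{2i\theta+i(\tau-t)p}]_s\Big).\label{probe}
\end{align}

The selected condensates have $|\dot p_j|\le s$. Replacing their motion by free flight from $t_1$ thus changes the exponents in (\ref{probe}) by $O(sT^2)$ during $[t_1,t_2]$. After this replacement both averages involve test functions (\ref{tests}) at time $t_1$, with $|\xi|\le4T\le M$. They equal $e^{-\Theta(\tau-t)^2/2}$ and $0$, respectively, up to $O(sT^2+\delta_L/\kappa_s)$. Moreover $|Z|\le\delta_L/\kappa_s$ at both $t_1$ and $t_2$.

Put $\psi(t)=te^{-\Theta t^2/2}$ and $\tilde m=m\mathbf 1_{[t_1,t_2]}$. Integrating (\ref{probe}) from $t_1$ to $t_2$ gives
\begin{equation}\label{conv}
|(\psi*\tilde m)(\tau)|\le C\left(sT^4+T^2\delta_L/\kappa_s\right)\le CT^{-2}.
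\end{equation}
The last inequality holds because $\delta_L$ is exponentially small in $L$, whereas (\ref{taper}) gives $\kappa_s\ge c_1L^{-12b}$. For all other real $\tau$ the same bound follows from the Gaussian decay of $\psi$.

To recover $m$ from (\ref{conv}), choose $\chi$ with $\int\chi=1$ and a smooth, compactly supported Fourier transform. We have $|\tilde m(t)-\tilde m(t')|\le C|t-t'|+2\delta_L$. A fixed rescaling of $\chi$ therefore ensures that
\[
|\chi*\tilde m-\tilde m|\le r/4+C\delta_L .
\]
The Fourier transform of $\psi$ is proportional to $\omega e^{-\omega^2/2\Theta}$. Hence $\chi'=\phi*\psi$ for a fixed Schwartz function $\phi$, and (\ref{conv}) gives $|(\chi*\tilde m)'|\le CT^{-2}$. Starting from $|m(t_1)|\le\delta_L$, we obtain
\[
|m(t)|\le r/2+C\delta_L+C/T<r,\qquad t_1\le t\le t_2,
\]
once $L_0$ is large enough. The two quiet intervals would then coincide. This proves the claim.

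By the claim, quiet intervals with lengths in $[L,2L)$ occupy a time of at most $2L(1+M/L^2)$. The sum over $L=2^iL_0\le L_*$ is at most $4L_*+4M/L_0$, which is below $M/4$ for $L_0\ge32$ and large $M$. Intervals longer than $L_*$ occupy at most another $M/4$. At least half of $[0,M]$ therefore lies within $L_0$ of an instant at which $|m|\ge r$. As before, this gives $\int_0^M|m|^2dt\ge cM$ with probability tending to one. By invariance $\nu(|m|^2)\ge c$, which proves (\ref{main}) and completes (iii).

In conclusion, interaction-induced phase locking does not depend on the integrability of the dimer, and it persists in arrays of any size. Neighboring condensates on a regular lattice lock for every $\Theta>0$. With a tapered collective coupling, a finite fraction of all the atoms gathers in one mode when $\Theta<1/2$, and only a fraction $O(1/M)$ does so when $\Theta>1/2$. For two condensates, the visibility approaches (\ref{G}) at all but a vanishing fraction of times. The array results take the large-filling limit before $M\to\infty$, and their constants are not claimed to be sharp or uniform as $\Theta\to0$. For exactly equal weights we obtain the same threshold but only the bound $c/\log M$. Whether the logarithm can be removed in that case is left open.

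\end{document}
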